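\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}\def\PP{\mathbb P}
\def\bX{{\bf X}}\def\bY{{\bf Y}}\def\bW{{\bf W}}\def\bU{{\bf U}}
\def\bM{{\bf M}}\def\bN{{\bf N}}\def\bB{{\bf B}}\def\bZ{{\bf Z}}
\def\bL{{\bf L}}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cV{\mathcal V}
\def\cO{\mathcal O}\def\cI{\mathcal I}\def\fm{\mathfrak m}
\def\d{\partial}\def\<{\langle}\def\>{\rangle}

\begin{document}

\title[Almost complex McKay correspondence]{Blowdowns and McKay correspondence for almost complex orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
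We prove that the Betti numbers of Chen-Ruan cohomology are preserved by crepant blowdowns, and more generally by $K$-equivalences, of closed almost complex orbifolds of any dimension. The structures and the maps are assumed to be real analytic near the exceptional sets. We assume no integrability, torus action, projectivity or $SL$ condition, and the singularities need not be isolated. We show that a real analytic blowdown is the real part of a holomorphic one. We then replace motivic integration by a fixed point identity that survives restriction to the real part. As a consequence, birational real analytic almost complex Calabi-Yau manifolds have equal Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

The cohomological McKay correspondence \cite{Re} asserts that a crepant resolution of an orbifold has the Betti numbers of the Chen-Ruan cohomology \cite{CR} of that orbifold. It was established for the singularities $\CC^n/G$ in \cite{Ba2,DL} and for complete varieties with quotient singularities in \cite{LP,Ya}. These proofs compute a motivic integral and extract Betti numbers from it by Hodge theory. Chen-Ruan cohomology, however, is defined for every almost complex orbifold. Ganguli and Poddar \cite{GP} asked whether the correspondence remains true in this generality.

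They proved it for quasi-$SL$ quasitoric orbifolds of dimension at most six, and Ganguli \cite{Ga} removed the bound on the dimension. These results rest on the combinatorics of the orbit polytope. McLean and Ritter \cite{MR} gave a Floer theoretic proof for isolated singularities $\CC^n/G$. In another direction, Zhang \cite{Zh} described degree one pseudoholomorphic maps in real dimension four, and Chen and Zhang \cite{CZ} took such maps as the birational morphisms of almost complex geometry. We know of no earlier result on the question of \cite{GP} for general almost complex orbifolds.

We answer the question affirmatively, in all dimensions, when the data are real analytic near the exceptional sets. As in \cite{Wa,Ru}, we view a crepant resolution as a special $K$-equivalence. This is a pair of pseudoholomorphic blowdowns $\bX\leftarrow\bW\to\bY$ along which the canonical bundles have the same pullback. Our main result, Theorem \ref{mckay}, says that then
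\[
h^d_{CR}(\bX)=h^d_{CR}(\bY)\qquad\text{for all } d\in\QQ .
\]
The almost complex structures need not be integrable anywhere, and we prescribe no local model for the maps. The theorem covers all compact complex orbifolds, K\"ahler or not, and the crepant pseudoholomorphic blowdowns of \cite[Section 5]{GP}. It also extends Batyrev's theorem \cite{Ba1} on birational Calabi-Yau manifolds, see Corollary \ref{cy}. It follows from a formula for the Chen-Ruan Betti numbers of the target of any analytic blowdown with normal crossings (Theorem \ref{formula}).

The proof has two parts. First we show that a real analytic blowdown of $\bX$ is the restriction of a holomorphic blowdown of the complexification $\bX_\CC$ (Theorem \ref{complexify}). The reason is that the Jacobian and its conjugate have no common factor. This forces the Nijenhuis tensor and all higher brackets to lift. The local coordinates that we use come from linearizing an Euler-like vector field, a device taken from \cite{BLM}.

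The motivic argument cannot be applied at this point, because $\bX$ is only a real subset of $\bX_\CC$. In the second part we prove a change of variables formula that holds over an arbitrary compact subanalytic subset of a complex orbifold (Theorem \ref{holo}). The invariant is an orbifold form of Batyrev's stringy polynomial \cite{Ba2}. We use a birational cobordism in the sense of W{\l}odarczyk \cite{Wl}, as do the proofs of weak factorization \cite{AKMW} on which earlier change of variables formulas such as \cite{BL} rely. We do not factorize the map. Instead we compare the two Bia{\l}ynicki-Birula decompositions on all twisted fixed loci of the cobordism at once. The contribution of every interior fixed component telescopes to zero.

We have not been able to treat structures that are only smooth near the exceptional set. Some compatibility with the almost complex structure is necessary, as an example in section \ref{examples} shows.

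\section{Almost complex orbifolds}

\subsection{Notation}
An orbifold is written in boldface and its underlying space in ordinary type. Orbifolds are effective, except for sectors and fixed loci. A map of orbifolds is a morphism of stacks, so it has equivariant lifts to charts. To work over a chart $(\widetilde U,G)$ of $\bX$ means to replace a map $\bW\to\bX$ by the $G$-equivariant map $\bW\times_\bX\widetilde U\to\widetilde U$. Cohomology is that of underlying spaces, with rational coefficients. We put $P(Z)=\sum_d\dim H^d(Z)\,q^{d/2}$.

The inertia orbifold of $\bX$ consists of the pairs $(x,g)$ with $g$ in the local group at $x$. Its connected components are the sectors, the untwisted one included. Suppose $\bX$ is almost complex and $g$ has eigenvalues $e^{2\pi\sqrt{-1}\theta_j}$ on $T^{1,0}_x$, with $0\le\theta_j<1$. The age $\iota=\sum\theta_j$ is constant on each sector $\gamma$. For closed $\bX$ the Chen-Ruan Betti numbers are given by
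\[
P_{CR}(\bX):=\sum_d h^d_{CR}(\bX)\,q^{d/2}=\sum_\gamma q^{\iota(\gamma)}P(\gamma).
\]

\subsection{Two results from complex geometry}
We consider complex spaces over a neighborhood of a given compact set, and shrink the neighborhood when necessary. A complex stack is a separated stack that is locally the quotient of a complex space by a finite group. A finite family of divisors is \emph{snc} if, in every chart, its members are smooth and meet transversally. Members may be disconnected. We use the following two theorems.

\smallskip
\noindent(R) \cite[Theorems 1.1.6 and 1.1.13]{Te} \emph{Let $M$ be a reduced complex space with an ordered finite family of effective Cartier divisors. There is a composite of blowups $M'\to M$ such that $M'$ is smooth, and the preimage of the given divisors together with the exceptional locus is the support of an snc family. It is an isomorphism over the open set where $M$ is smooth and the given family is snc. The construction commutes with pullback by submersions.}

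\smallskip
By the last property, (R) applies to complex stacks and is equivariant for holomorphic group actions.

\smallskip
\noindent(C) \cite[Corollary 2]{Hi} \emph{If $M\to Z$ is a proper bimeromorphic map of reduced complex spaces, there is a projective bimeromorphic map $Z'\to Z$ that factors through $M$.}

\subsection{Complexification}
Let $\bU$ be a real analytic orbifold with a real analytic almost complex structure $J$. Complexifying the charts gives a complex orbifold $\bU_\CC$, which contains $\bU$ and is unique as a germ along it. The bundle $T^{0,1}$ extends to a holomorphic subbundle of $T\bU_\CC$.

Fix a chart centered at a point $x$, with local group $G$. Let $(\cA,\fm)$ be the ring of germs at $x$ of complex valued real analytic functions, and $\cV$ the $\cA$-module of germs of complex vector fields. Since $\cA$ is Noetherian, every submodule of $\cV$ is $\fm$-adically closed. Let $\cL_x\subset\cV$ be the smallest submodule that contains the fields of type $(0,1)$ and is closed under brackets.

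\begin{lemma}\label{coords}
There are real analytic complex coordinates $w=(w_1,\dots,w_n)$ centered at $x$, in which $G$ acts complex linearly, and vector fields $v_1,\dots,v_r$ holomorphic in $w$, with the following properties. The fields $\d/\d\bar w_j$ and $v_i$ lie in $\cL_x$, and $T^{0,1}$ has a frame
\begin{equation}\label{frame}
\frac{\d}{\d\bar w_j}+\sum_i a_{ij}v_i,\qquad a_{ij}\in\fm,\quad 1\le j\le n .
\end{equation}
\end{lemma}

\begin{proof}
Choose complex coordinates $z$ in which $G$ is linear and $J$ is standard at $x$. Regard $z$ and $\zeta=\bar z$ as independent variables. There is a unique frame of $T^{0,1}$ of the form $\eta_j=\d/\d\zeta_j+\sum_k\mu_{jk}\,\d/\d z_k$, and $\mu_{jk}(0)=0$. The field $E=\sum\zeta_j\eta_j$ is $G$-invariant and lies in $\cL_x$. Put $w(z,\zeta)=u(0)$, where
\[
u_k'(t)=\sum_j\zeta_j\,\mu_{jk}(u(t),t\zeta),\qquad u(1)=z .
\]
Then $w$ is analytic and equivariant, $dw=dz$ at $x$, and $Ew=0$. In the coordinates $(w,\zeta)$ we therefore have $E=\sum\zeta_j\,\d/\d\zeta_j$ and
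\[
\eta_j=\frac{\d}{\d\zeta_j}+\sum_a\zeta^a\,v_{j,a},
\]
where each $v_{j,a}$ is a combination of the $\d/\d w_k$ with coefficients depending on $w$ only. Comparing the two expressions for $E$ gives $v_{j,0}=0$.

The operator $[E,\cdot\,]$ preserves $\cL_x$, and it is diagonalizable on each finite dimensional space $\cV/\fm^N\cV$. As $\cL_x$ is closed, it contains the eigencomponents of its elements. So it contains $\d/\d\zeta_j$ and $\sum_{|a|=d}\zeta^av_{j,a}$ for every $d$. Taking $d$ brackets with the fields $\d/\d\zeta_k$ shows that it contains every $v_{j,a}$. Choose $v_1,\dots,v_r$ among the $v_{j,a}$ so as to generate the module that they span. By closedness, $\eta_j-\d/\d\zeta_j\in\sum_i\fm v_i$.

Finally pass from $(w,\zeta)$ to $(w,\bar w)$. The fields $\d/\d\zeta_j$ and the fields $\d/\d\bar w_j$ are two frames of $\ker dw$, and they agree at $x$. Each $v_i$ changes by a section of $\ker dw$, so it stays in $\cL_x$. A change of the frame $\eta_j$ now gives \eqref{frame}.
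\end{proof}

The coordinates $(w,\bar w)$ identify the complexified chart near $x$ with a product of balls $V\times\bar V$.

\section{Blowdowns}

\begin{defn}
A \emph{blowdown} is a proper pseudoholomorphic map $p:\bW\to\bX$ of almost complex orbifolds that is an isomorphism over some dense open set with dense preimage. Its \emph{Jacobian} $\delta_p$ is the determinant of $dp$ on $T^{1,0}$. Its \emph{exceptional set} is $C_p=\{\delta_p=0\}$, and we put $\Sigma_p=p(C_p)$. We call $p$ \emph{analytic} if $C_p$ and $\Sigma_p$ have neighborhoods with real analytic structures in which $p$ and both almost complex structures are real analytic.
\end{defn}

In charts, $\delta_p$ is a function defined up to a unit. Over a chart of $\bX$, the complement of $C_p$ is a manifold on which $p$ is a local diffeomorphism. Since $p$ is generically injective, a point of this complement shares its image with no other point. So $p^{-1}(\Sigma_p)=C_p$, and $p$ is an isomorphism over $X-\Sigma_p$.

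\begin{lemma}\label{coprime}
Let $p$ be an analytic blowdown. Let $R$ be the ring of germs of complex valued real analytic functions at a point of $C_p$, in a chart. Then $\eta\delta_p\in\delta_pR$ for every analytic field $\eta$ of type $(0,1)$. Moreover $\delta_p$ and $\bar\delta_p$ are coprime, so that
\begin{equation}\label{intersect}
R[1/\delta_p]\cap R[1/\bar\delta_p]=R .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ and $\Omega'$ be local generators of $\Lambda^{n,0}$ on $\bX$ and $\bW$, with $p^*\Omega=\delta_p\Omega'$. Write the $(n,1)$-parts of $d\Omega$ and $d\Omega'$ as $\beta\wedge\Omega$ and $\beta'\wedge\Omega'$, where $\beta,\beta'$ have type $(0,1)$. Pullback by $p$ preserves types and commutes with $d$. Hence $\bar\d\delta_p=\delta_p(p^*\beta-\beta')$, which is the first claim.

The ring $R$ is factorial, and $\delta_p\neq0$ in $R$. By the Leibniz rule every irreducible factor $\pi$ of $\delta_p$ satisfies $\eta\pi\in\pi R$ for $\eta$ of type $(0,1)$. The factors of $\bar\delta_p$ have the same property for $\eta$ of type $(1,0)$. A common factor would divide all its partial derivatives. This is impossible, since one of them has smaller order.
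\end{proof}

\begin{defn}\label{kequiv}
A \emph{$K$-equivalence} between closed almost complex orbifolds $\bX$ and $\bY$ is a pair of blowdowns $p:\bW\to\bX$ and $p':\bW\to\bY$ such that $\delta_p/\delta_{p'}$ extends, in every chart, to a continuous function without zeros. It is \emph{analytic} if $p$ and $p'$ are analytic for the same real analytic structure near $C_p=C_{p'}$. A continuous map $\rho:Y\to X$ is an \emph{analytic crepant blowdown} if $\rho\circ p'=p$ for some analytic $K$-equivalence.
\end{defn}

The condition on the Jacobians says that $p^*K_\bX=p'^*K_\bY$ inside the sheaf of continuous $(n,0)$-forms on $\bW$. The orbifold $\bW$ is needed because $\rho$ is usually not a map of orbifolds, even for the minimal resolution of $\CC^2/\pm1$.

\begin{remark}\label{integrable}
Suppose that $\rho:Y\to X$ is an isomorphism of almost complex orbifolds outside a compact subset of $X$. Suppose that over a neighborhood of this subset both structures are integrable and $\rho$ is holomorphic and bimeromorphic, with $\rho^*K_\bX=K_\bY$ as $\QQ$-divisors. Normalizing $\bY\times_X\bX$ there and applying (R) produces $\bW$. Thus $\rho$ is an analytic crepant blowdown. This covers crepant resolutions of compact complex orbifolds and the crepant blowdowns of \cite[Lemma 5.1]{GP}.
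\end{remark}

\section{Complexification of blowdowns}

Let $\bU$ be a real analytic almost complex orbifold. In this section everything is a germ over a fixed compact subset of $U$. A holomorphic blowdown $\bM\to\bU_\CC$ is \emph{adapted} if every local holomorphic section of $T^{0,1}$ lifts to a holomorphic vector field on $\bM$. Its \emph{real part} is the preimage of $\bU$.

\begin{theorem}\label{complexify}
The real part of an adapted blowdown $\bM\to\bU_\CC$ is a real analytic blowdown $p:\bW\to\bU$. Every real analytic blowdown of $\bU$ arises in this way from a unique $\bM$. Over a chart at $x$, with the coordinates $w$ of Lemma \ref{coords}, the following hold.
\begin{enumerate}
\item $\bM=\bW_0\times\bar V$ for a holomorphic blowdown $\bW_0\to V$, and the projection identifies $\bW$ with $\bW_0$.
\item The almost complex structure of $\bW$ and the complex structure of $\bW_0$ agree along the fiber over $x$.
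\item $\delta_p$ is a unit times the Jacobian $\delta_0$ of $\bW_0\to V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bM$ be adapted. The germs at $x$ of vector fields that lift to $\bM$ near the fiber form a submodule closed under brackets. This submodule therefore contains $\cL_x$. In particular the $\d/\d\bar w_j$ lift to commuting fields. By properness their flows give a $G$-equivariant decomposition $\bM=\bW_0\times\bar V$, and the $v_i$ lift to fields $\tilde v_i$ on $\bW_0$. The real part is the graph of a real analytic map $\bW_0\to\bar V$. This proves (1).

By \eqref{frame}, $T^{0,1}$ is the graph of the tensor $\sum a_{ij}\,d\bar w_j\otimes v_i$. The tensor $\sum p^*(a_{ij}\,d\bar w_j)\otimes\tilde v_i$ on $\bW_0$ is real analytic and vanishes along the fiber over $x$. Near this fiber its graph is an almost complex structure for which $p$ is pseudoholomorphic. Such a structure is determined on a dense open set, so the structures obtained from different points $x$ agree. This proves the first assertion and (2). On both source and target, $T^{1,0}$ is a complement to the antiholomorphic tangent bundle of the integrable structure. The map $dp$ preserves both bundles, and (3) follows.

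The complex structure of $\bW_0$ is the continuous extension of the pullback of that of $V$. So by (1) the real part determines $\bM$ near each fiber. The resulting isomorphisms are unique, since they are the identity on a dense open set. This proves uniqueness. It also shows that local solutions glue over a neighborhood of the compact set. It remains to construct $\bM$ near a point $x$, given $p$.

Let $R$ be the ring of analytic germs at any point of the fiber over $x$. Every $\xi\in\cV$ has a lift $\tilde\xi=(dp)^{-1}(\xi\circ p)$ with coefficients in the fraction field of $R$. Lifting preserves types and brackets. The lift of a $(1,0)$ field has coefficients in $R[1/\delta_p]$, and the lift of a $(0,1)$ field has coefficients in $R[1/\bar\delta_p]$. The fields whose lifts have coefficients in $R[1/\bar\delta_p]$ form a submodule closed under brackets. So all of $\cL_x$ has this property. By \eqref{intersect}, the $(1,0)$-part of any element of $\cL_x$ has a regular lift.

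Let $v_i'$ be the $(1,0)$-part of $v_i$ and $\tilde v_i'$ its lift. By \eqref{frame}, the span of the $\d/\d\bar w_j$ is the graph over $T^{0,1}$ of a tensor $\sum\beta_i\otimes v_i'$, where the $\beta_i$ are $(0,1)$-forms vanishing at $x$. The tensor $\sum p^*\beta_i\otimes\tilde v'_i$ is real analytic and vanishes along the fiber. Its graph is an almost complex structure near the fiber, for which $w\circ p$ is pseudoholomorphic. This structure is integrable away from $C_p$, hence everywhere. Call the resulting complex orbifold $\bW_0$. Statement (3) holds for the same reason as before.

The lift of the holomorphic field $v_i$ has coefficients in $R[1/\delta_0]=R[1/\delta_p]$. As $v_i\in\cL_x$, it also has coefficients in $R[1/\bar\delta_p]$. By \eqref{intersect} it is regular, and so holomorphic. Now \eqref{frame} shows that $\bW_0\times\bar V\to V\times\bar V$ is adapted. Its real part is $\bW$.
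\end{proof}

\begin{defn}\label{nc}
An analytic blowdown $p$ has \emph{normal crossings} if there are finitely many closed suborbifolds $D_i\subset\bW$ of real codimension two, and integers $\alpha_i\ge2$, with the following property. Near each point of a chart, those $D_i$ that pass through the point are the zero sets of analytic functions $x_i$. The differentials of the $x_i$ at the point are independent and of type $(1,0)$, and
\[
\delta_p=\text{unit}\cdot\prod x_i^{\alpha_i-1}.
\]
\end{defn}

For a holomorphic blowdown we take the $x_i$ holomorphic, so that $(D_i)$ is an snc family.

\begin{lemma}\label{resolve}
If $\bX$ and $\bY$ are analytically $K$-equivalent, then $p$ and $p'$ can be chosen to have normal crossings, with the same $D_i$ and $\alpha_i$.
\end{lemma}

\begin{proof}
The product $\delta=\delta_p\delta_{p'}$ defines a Cartier divisor on the complexification of a neighborhood of $C_p$. Apply (R) to this divisor, and call the result $\bM$. By Lemma \ref{coprime}, the local flow of a section $\eta$ of $T^{0,1}$ preserves the divisor. Since (R) commutes with submersions, the flow lifts to $\bM$. So $\eta$ lifts, and $\bM$ is adapted. Its real part, extended by the identity, is an analytic blowdown $r:\bW'\to\bW$.

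The ideal $(\delta)$ is preserved by $\cL_x$, hence by the fields $\d/\d\bar w_j$. So in the decomposition $\bM=\bW_0\times\bar V$ each member of the snc family is the product of a divisor of $\bW_0$ with $\bar V$. By Theorem \ref{complexify}, $\delta_p\circ r$, $\delta_{p'}\circ r$ and $\delta_r$ are units times monomials in the equations of these divisors, and the equations are as in Definition \ref{nc}. Split the divisors into connected components. Then $p\circ r$ and $p'\circ r$ have normal crossings. The quotient of their Jacobians is continuous and has no zeros, so the exponents agree.
\end{proof}

\begin{lemma}\label{ncM}
If $p$ has normal crossings, so does the adapted blowdown $\bM$. Its divisors meet the real part in the $D_i$, and have the same $\alpha_i$.
\end{lemma}

\begin{proof}
Take holomorphic coordinates $y$ on a chart of $\bW_0$, centered at a point over $x$. By Theorem \ref{complexify}(3) we have $\delta_0(y)=u\prod x_i^{\alpha_i-1}$ in $\CC\{y,\bar y\}$, with $u$ a unit. Setting $\bar y=0$ gives $\delta_0(y)=u(y,0)\prod x_i(y,0)^{\alpha_i-1}$. By Theorem \ref{complexify}(2), $x_i(y,0)$ has the same differential as $x_i$ at the point. Unique factorization now shows that $x_i(y,0)$ is a unit times $x_i$. The divisors $\{x_i(y,0)=0\}\times\bar V$ are the branches of the Jacobian divisor of $\bM$. They are labeled by their real points, so they glue near the real part.
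\end{proof}

\section{Chen-Ruan cohomology and cobordisms}

\subsection{The stringy polynomial}
Let $\bW\to\bZ$ be a blowdown with normal crossings. Fix a compact set $T\subset Z$ and a function $\kappa$ from the sectors of $\bZ$ to $\QQ$. For a space $N$ over $Z$, let $\<N\>$ be the Poincar\'e polynomial of the preimage of $T$ in $N$.

Let $\gamma$ be a sector of $\bW$, and let $\kappa(\gamma)$ be the value of $\kappa$ on its image. At a point $(y,g)$ of $\gamma$, let $e^{2\pi\sqrt{-1}\theta_i}$ be the eigenvalue of $g$ on the normal line of $D_i$, with $0\le\theta_i<1$. Put $\theta_i=0$ if $y\notin D_i$. The numbers $\theta_i$ are constant on $\gamma$. If $\theta_i>0$ then $\gamma$ maps into $D_i$, and otherwise it is transverse to $D_i$. For $I\subset\{i:\theta_i=0\}$ let $\gamma_I$ be the preimage of $\bigcap_{i\in I}D_i$ in $\gamma$, with $\gamma_\emptyset=\gamma$. Put $\varphi(\alpha)=(1-q)/(1-q^\alpha)$ and
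\begin{equation}\label{weight}
c(\gamma,I)=q^{\iota(\gamma)-\kappa(\gamma)}\prod_{\theta_i>0}q^{(\alpha_i-1)\theta_i}\varphi(\alpha_i)\ \prod_{i\in I}\bigl(\varphi(\alpha_i)-1\bigr).
\end{equation}

\begin{defn}
The \emph{stringy polynomial} of $\bW$ is the rational function
\[
S_{T,\kappa}(\bW)=\sum_{\gamma,I}c(\gamma,I)\,\<\gamma_I\> .
\]
\end{defn}

A divisor with $\alpha_i=1$ may be added without changing this sum, because $\varphi(1)=1$. For the identity map of $\bZ$ we get $S_{T,\kappa}(\bZ)=\sum_\gamma q^{\iota(\gamma)-\kappa(\gamma)}\<\gamma\>$.

In the rest of this section $\bZ$ is a complex orbifold, all maps are holomorphic, and $T$ is compact and subanalytic. We write $S$ for $S_{T,\kappa}$.

\subsection{Circle actions}
The next lemma is a relative form of the decomposition of \cite{BB}. The argument for equality goes back to Frankel \cite{Fr}.

\begin{lemma}\label{bb}
Let $\CC^*$ act on a complex orbifold $\bN$, not necessarily effective. Suppose there is an invariant projective map $N\to A$ with a linearized relatively ample line bundle, where $A$ is proper over $Z$. For a component $F$ of the fixed locus, let $n_+(F)$ and $n_-(F)$ be the numbers of positive and negative weights on its normal space. Then
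\[
\sum_Fq^{n_+(F)}\<F\>=\<N\>=\sum_Fq^{n_-(F)}\<F\> .
\]
\end{lemma}

\begin{proof}
Locally over $A$, the space $N$ embeds equivariantly in $A\times\PP^r$ with a diagonal action on $\PP^r$. So $\lim_{s\to0}s\cdot y$ exists for all $y\in N$. The weight of the line bundle at this limit filters $N$ by closed subsets, and on each successive difference the limit map $\pi$ is continuous. The action is linearizable near a fixed point. Hence, over a chart $\widetilde F$ of $F$, the map $\pi$ is the quotient of $\widetilde F\times\CC^{n_+}\to\widetilde F$ by a finite group. It follows that $R\pi_!\QQ=\QQ[-2n_+]$ over $F$.

All these maps commute with the projection to $Z$, so we may restrict them to the preimage of $T$. This preimage is compact and triangulable. The exact sequences of the filtration give $\<N\>\le\sum q^{n_+(F)}\<F\>$ coefficient by coefficient. On the other hand, the total Betti number of the fixed set of a circle action is at most that of the whole space \cite[III.10]{Br}. So equality holds. The inverse action gives the second formula.
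\end{proof}

\begin{defn}\label{cobord}
Let $\bM_0,\bM_1$ be blowdowns with normal crossings over $\bZ$. A \emph{cobordism} between them is a complex orbifold $\bB$ with a $\CC^*$-action, an invariant map to $\bZ$, an snc family of invariant divisors $D_i$ and integers $\alpha_i\ge1$, such that:
\begin{enumerate}
\item $\bB$ satisfies the hypothesis of Lemma \ref{bb};
\item $\bM_0$ and $\bM_1$ are embedded over $\bZ$ as disjoint pointwise fixed divisors, with normal weights $1$ and $-1$;
\item the $D_i$ meet $\bM_0$ and $\bM_1$ transversally and cut out their Jacobian divisors, with the same $\alpha_i$;
\item $\sum_j\alpha_jm_j=0$ at every other fixed point.
\end{enumerate}
In (4) we use coordinates $x_j$ that diagonalize the action and in which the $D_i$ are coordinate hyperplanes. The weight of $x_j$ is $m_j$. We put $\alpha_j=\alpha_i$ if $\{x_j=0\}$ is $D_i$, and $\alpha_j=1$ if it is none of the $D_i$.
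\end{defn}

\begin{lemma}\label{telescope}
If there is a cobordism between $\bM_0$ and $\bM_1$, then $S(\bM_0)=S(\bM_1)$.
\end{lemma}

\begin{proof}
Replace the action by a power of itself, so that it lifts to a chart at each fixed point and commutes there with the local group. The weights $m_j$ are now integers. The two ends have normal weights $\pm e$ for some $e>0$.

For $\sigma\in\QQ/\ZZ$ put $s=e^{2\pi\sqrt{-1}\sigma}$. Let $\bB^\sigma$ be the orbifold of pairs $(b,g)$, where $g$ is a lift of the action of $s$ to a chart at $b$ and $g$ fixes $b$. Such a $g$ has finite order, and $\bB^\sigma$ is locally the fixed locus of $g$ modulo its centralizer. Thus $\bB^\sigma$ is smooth, is finite over $\bB$, and inherits the $\CC^*$-action. The element $g$ covers an element of a local group of $\bZ$. So $\iota$, $\kappa$ and the $\theta_i$ are defined and locally constant on $\bB^\sigma$. We define $\gamma_I$ and $c(\gamma,I)$ for its components $\gamma$ as before. Lemma \ref{bb}, applied to each $\gamma_I$, gives
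\begin{equation}\label{total}
\sum_\sigma\ \sum_{\gamma\subset\bB^\sigma}\ \sum_I c(\gamma,I)\sum_{F'\subset\gamma_I}\bigl(q^{n_-(F')}-q^{n_+(F')}\bigr)\<F'\>=0,
\end{equation}
where $F'$ runs over the fixed components. We shall see that only finitely many terms are nonzero.

We regroup this sum according to the fixed components $F$ of $\bB$. The map $(b,h)\mapsto(b,hs)$ identifies the inertia orbifold of $F$ with the part of $\bB^\sigma$ lying over $F$. It preserves $\kappa$, since $\CC^*$ is connected. Fix a sector $\beta$ of $F$. At a point $(b,h)$ of $\beta$ choose coordinates as in Definition \ref{cobord} that also diagonalize $h$. Let $j$ run over the coordinates with $m_j\ne0$, and let $e^{2\pi\sqrt{-1}\theta_j}$ be the eigenvalue of $h$ on the $j$-th one. The triples $(m_j,\theta_j,\alpha_j)$ are constant on $\beta$ up to order. The corresponding angle of $hs$ is the fractional part
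\[
\theta_j(\sigma)=\{\theta_j+m_j\sigma\}.
\]
On the directions tangent to $F$, the elements $hs$ and $h$ agree.

A divisor $D_i$ that meets $F$ is either transverse to $F$ or contains it. Split $I=I'\sqcup I''$ accordingly. The corresponding fixed locus is $\beta_{I'}$, and
\[
c(\gamma,I)=c_F(\beta,I')\prod_{\theta_j(\sigma)>0}q^{\alpha_j\theta_j(\sigma)}\varphi(\alpha_j)\prod_{j\in I''}\bigl(\varphi(\alpha_j)-1\bigr).
\]
Here $c_F$ is the weight \eqref{weight} formed on $F$ with the transverse divisors. Since $\varphi(1)=1$, we may let $I''$ run over all sets of indices $j$ with $\theta_j(\sigma)=0$. The number $n_\pm$ counts the indices $j\notin I''$ with $\theta_j(\sigma)=0$ and $\pm m_j>0$.

Now sum $c(\gamma,I)\,q^{n_-}$ over $I''$. The sum factors over $j$. An index with $\theta_j(\sigma)=0$ contributes
\[
1+(\varphi(\alpha_j)-1)=\varphi(\alpha_j)\quad\text{or}\quad q+(\varphi(\alpha_j)-1)=q^{\alpha_j}\varphi(\alpha_j),
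\]
according as $m_j>0$ or $m_j<0$. In every case the index $j$ contributes $q^{\alpha_j\theta_j(\sigma+)}\varphi(\alpha_j)$, where $\theta_j(\sigma+)$ is the limit from the right. In the same way $q^{n_+}$ produces the limits from the left. Define
\[
f(\sigma)=\sum_j\alpha_j\{\theta_j+m_j\sigma\},\qquad\sigma\in\RR/\ZZ .
\]
The total contribution of $(\beta,I')$ to \eqref{total} is then
\begin{equation}\label{jumps}
c_F(\beta,I')\,\<\beta_{I'}\>\prod_j\varphi(\alpha_j)\ \sum_\sigma\bigl(q^{f(\sigma+)}-q^{f(\sigma-)}\bigr).
\end{equation}
The function $f$ has finitely many discontinuities, all rational. Between them it has slope $\sum\alpha_jm_j$.

If $F$ is not an end, this slope is zero. Then $q^{f}$ is a step function on a circle, its jumps add up to zero, and \eqref{jumps} vanishes. If $F$ lies in $\bM_0$, there is a single index $j$, with $m_j=e$ and $\alpha_j=1$. The last sum in \eqref{jumps} is then $e(1-q)$. For $\bM_1$ it is $e(q-1)$. So \eqref{total} reads $e(1-q)\bigl(S(\bM_0)-S(\bM_1)\bigr)=0$.
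\end{proof}

\subsection{Construction of cobordisms}

\begin{lemma}\label{construct}
Let $\bM_0,\bM_1$ be blowdowns with normal crossings over $\bZ$. Let $f:\bM_0\to\bM_1$ be a blowdown over $\bZ$ that is projective on underlying spaces. Then there is a cobordism between $\bM_0$ and $\bM_1$.
\end{lemma}

\begin{proof}
Let $\bN$ be the relative coarse space of $f$. Over a chart of $\bM_1$ it is the underlying space of $\bM_0$. It is a normal complex stack, representable and projective over $\bM_1$. Let $E_i$ be the divisors of $\bM_0$ given by Definition \ref{nc}. Choose $k$ divisible by the orders of all local groups of $\bM_0$. Then $kE_i$ descends to a Cartier divisor $C_i$ on $\bN$.

We claim that $\bM_0$ is the normalization of the stack obtained from $\bN$ by extracting $k$-th roots of all the $C_i$. The divisors $E_i$ define a map from $\bM_0$ to this root stack. It is proper, bijective and generically an isomorphism, so it suffices to show that it is representable. We argue as in \cite{RY}. Suppose an element $g$ of a local group of $\bM_0$ becomes trivial in $\bM_1$ and acts trivially on the normal lines of the $E_i$. Its fixed locus is then contained in no $E_i$. So $g$ fixes a point at which the lift of $f$ to charts is a local isomorphism. This forces $g=1$, and the claim follows.

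As $\bM_1$ is smooth, $\bN$ is the blowup of an ideal. So there is an effective Cartier divisor $H$ on $\bN$ with $-H$ relatively ample. After adding $\sum C_i$ to a large multiple of $H$, we may assume that $H$ contains every $C_i$. After passing to a further multiple, $\bN$ is the blowup of an ideal $\cI$ of $\bM_1$ with $\cI\cO_\bN=\cO(-H)$.

Let $t$ be the affine coordinate on $\PP^1$, and let $\CC^*$ act on $\bM_1\times\PP^1$ by scaling $t$. Let $\bB_1$ be the normalized blowup of the ideal $\cI+(t)$. It contains two Zariski open subsets. One is $\bM_1\times(\PP^1-0)$. The other is the locus $\bL$ where $t\neq\infty$ and $\cI$ generates the pullback of $\cI+(t)$. This locus is the total space of $\cO(-H)$ over $\bN$. On it we have $t=uh$, where $u$ is a fiber coordinate and $h$ is a local equation of $H$.

The pullback of $C_i$ to $\bL$ lies in $\{t=0\}$. So its closure is a Weil divisor on $\bB_1$ supported in $\{t=0\}$. Blow up the ideals of these Weil divisors and normalize. Then extract $k$-th roots of the resulting Cartier divisors and normalize again. All these operations are equivariant, and they change nothing where $t\ne0$. By the claim, they replace $\bL$ by the total space $\bL_0$ of a line bundle over $\bM_0$. Apply (R) to make the stack smooth. This changes neither $\bL_0$ nor $\bM_1\times(\PP^1-0)$.

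Let $\Omega$ be a local generator of $K_\bZ$, and consider the invariant meromorphic form $\omega=\Omega\wedge dt/t$. Its divisor does not depend on $\Omega$. On $\bL_0$ we have $\omega=\Omega\wedge du/u$. So the divisor of $\omega$ there is the pullback of the Jacobian divisor of $\bM_0$, minus the zero section. The same holds on $\bM_1\times(\PP^1-0)$, with the section $t=\infty$. Hence the irreducible components of the divisor of $\omega$ form an snc family on both open sets. Apply (R) to these components and call the result $\bB$. Again the two open sets are unchanged.

The ends of $\bB$ are the zero section $\bM_0$ of $\bL_0$ and $\bM_1\times\{\infty\}$. Let the $D_i$ be the connected components of the other members of the snc family, and put $\alpha_i=1+\mathrm{ord}_{D_i}\omega$. Over a chart $\widetilde U$ of $\bZ$, the integer $\alpha_i$ is a positive multiple of a log discrepancy of the pair $(\widetilde U\times\PP^1,\widetilde U\times\{0,\infty\})$. This pair is purely log terminal, and the ends are the strict transforms of its boundary. So $\alpha_i\ge1$.

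Conditions (2) and (3) of Definition \ref{cobord} are now clear. Condition (1) holds with $A=M_1$, because $B\to M_1\times\PP^1$ is a composite of finite maps and blowups of invariant ideals. At a fixed point off the ends, $\omega$ is a unit times $\bigwedge_j x_j^{\alpha_j-1}dx_j$. Invariance of $\omega$ gives $\sum\alpha_jm_j=0$, which is (4).
\end{proof}

\begin{theorem}\label{holo}
Let $\bM\to\bZ$ be a holomorphic blowdown with normal crossings. Then $S_{T,\kappa}(\bM)=S_{T,\kappa}(\bZ)$ for every compact subanalytic $T\subset Z$ and every $\kappa$.
\end{theorem}

\begin{proof}
Choose $Z'\to M\to Z$ as in (C). Then $Z'$ is projective over both $M$ and $Z$. Resolve the reduction of $\bM\times_MZ'$ by (R), and then apply (R) to its Jacobian divisor over $\bZ$. We obtain a blowdown $\bM'\to\bZ$ with normal crossings that factors through $\bM$. The space $M'$ is projective over $Z'$, hence over $M$ and over $Z$. By Lemmas \ref{construct} and \ref{telescope}, $S(\bM)=S(\bM')=S(\bZ)$.
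\end{proof}

\section{McKay correspondence}

\subsection{Betti numbers}

\begin{theorem}\label{formula}
Let $p:\bW\to\bX$ be an analytic blowdown with normal crossings between closed almost complex orbifolds. Then
\[
P_{CR}(\bX)=\sum_{\gamma,I}c(\gamma,I)\,P(\gamma_I),
\]
where $\gamma$ runs over the sectors of $\bW$ and $c(\gamma,I)$ is given by \eqref{weight} with $\kappa=0$.
\end{theorem}

\begin{proof}
We have to show that $S_{X,0}(\bW)=S_{X,0}(\bX)$. Let $\bU$ be a real analytic neighborhood of $\Sigma_p$ over which $p$ is real analytic. Let $T\subset U$ be a compact subanalytic neighborhood of $\Sigma_p$. Let $\bM\to\bU_\CC$ be the adapted blowdown of Theorem \ref{complexify}. It has normal crossings by Lemma \ref{ncM}. For a sector of $\bU_\CC$, let $\kappa$ be the age computed on the subbundle $T^{0,1}\subset T\bU_\CC$.

The preimage of $T$ in $\bM$ is the preimage of $T$ in $\bW$, with the same local groups. So the spaces $\gamma_I$ for $\bM$ and for $\bW$ have the same parts over $T$. At a point $y$ of this preimage, Theorem \ref{complexify} gives an isomorphism of representations
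\[
T_y\bM\cong T^{1,0}_y\bW\oplus T^{0,1}_{p(y)}\bX .
\]
Thus $\iota-\kappa$ on $\bM$ is the age on $\bW$. The numbers $\theta_i$ and $\alpha_i$ also agree. Hence $S_{T,\kappa}(\bM)=S_{T,0}(\bW)$, and likewise $S_{T,\kappa}(\bU_\CC)=S_{T,0}(\bX)$. Theorem \ref{holo} yields
\begin{equation}\label{overT}
S_{T,0}(\bW)=S_{T,0}(\bX).
\end{equation}

It remains to replace $T$ by $X$. This does not affect the terms that lie over $\Sigma_p$. The other terms are $q^{\iota(\gamma)}\<\gamma\>$, for the sectors $\gamma$ of $\bW$ not contained in $C_p$, and $q^{\iota(\gamma')}\<\gamma'\>$, for the sectors $\gamma'$ of $\bX$ not contained in $\Sigma_p$. By Theorem \ref{complexify}, $C_p$ and $\Sigma_p$ are complex analytic in local equivariant coordinates. So removing them from such a sector leaves a connected dense subset. It follows that $p$ matches these $\gamma$ with these $\gamma'$, preserving ages.

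Each map $p:\gamma\to\gamma'$ is a degree one map of closed oriented rational homology manifolds, and a homeomorphism away from $\Sigma_p$. The natural map $\QQ\to Rp_*\QQ$ is split by its Verdier dual. So $Rp_*\QQ=\QQ\oplus\mathcal K$, with $\mathcal K$ supported over $\Sigma_p$. By proper base change, $\<\gamma\>-\<\gamma'\>$ is the Poincar\'e polynomial of $H^*(\mathcal K)$, whether we work over $T$ or over $X$. The theorem now follows from \eqref{overT}.
\end{proof}

\begin{theorem}[McKay correspondence]\label{mckay}
Let $\bX$ and $\bY$ be closed almost complex orbifolds that are analytically $K$-equivalent. Then $h^d_{CR}(\bX)=h^d_{CR}(\bY)$ for all $d\in\QQ$. In particular, if $\rho:Y\to X$ is an analytic crepant blowdown and $Y$ is a manifold, then
\[
\dim H^d(Y,\QQ)=h^d_{CR}(\bX)\qquad\text{for all }d .
\]
\end{theorem}

\begin{proof}
Choose $p$ and $p'$ as in Lemma \ref{resolve}. The right side of the formula in Theorem \ref{formula} depends only on $\bW$, the $D_i$ and the $\alpha_i$. So it equals both $P_{CR}(\bX)$ and $P_{CR}(\bY)$.
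\end{proof}

\begin{corollary}\label{cy}
Let $p:W\to X$ and $p':W\to Y$ be real analytic blowdowns of closed connected real analytic almost complex manifolds. Suppose $X$ and $Y$ carry nowhere vanishing $(n,0)$-forms $\Omega_X$ and $\Omega_Y$ with $\bar\d\Omega_X=0$ and $\bar\d\Omega_Y=0$. Then $X$ and $Y$ have the same Betti numbers.
\end{corollary}

\begin{proof}
The quotient $h=p'^*\Omega_Y/p^*\Omega_X$ is a pseudoholomorphic function on $X-\Sigma_p$. Near $x\in\Sigma_p$ it is annihilated by $\cL_x$, so it is holomorphic in the coordinates $w$ of Lemma \ref{coords}. In these coordinates $\Sigma_p$ is the set of critical values of a holomorphic blowdown of manifolds. It therefore has complex codimension at least two, and $h$ extends across it. By the maximum principle $h$ is a nonzero constant. So $(p,p')$ is a $K$-equivalence, and Theorem \ref{mckay} applies.
\end{proof}

\subsection{Examples}\label{examples}
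Let a Lie group $H$ act holomorphically on a $K$-equivalence $\bX_0\leftarrow\bW_0\to\bY_0$ of compact complex orbifolds. Take a real analytic principal $H$-bundle with connection over a closed real analytic almost complex manifold $N$. The three associated bundles are almost complex, and they form an analytic $K$-equivalence.

Such examples can be far from integrable. Let $\bX_0=T^4/\pm1$ and let $Y_0$ be its Kummer surface. Let $N$ be the connected sum of three copies of $\CC\PP^2$, which is almost complex but has no complex structure. The singular locus of $N\times\bX_0$ consists of copies of $N$. So no neighborhood of it is a complex orbifold, and Remark \ref{integrable} does not apply, although Theorem \ref{mckay} does.

The correspondence does not follow from the local diffeomorphism type of the resolution. We use a twisted resolution of the kind found in \cite{Jo}. The orbifold $\bX=T^2\times T^4/\pm1$ has sixteen singular tori, and $h^2_{CR}(\bX)=7+16=23$. Resolve fifteen of them in the usual way. Along the last one, choose linear complex structures on the normal space $\RR^4$ that run from $J$ to $-J$ around one circle of $T^2$. This is possible because complex conjugation lies in $SO(4)$. The structures $J$ and $-J$ have the same complex lines, so the fiberwise resolutions fit together into a smooth manifold $Y$.

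Locally over $X$, the map $Y\to X$ is diffeomorphic to the standard crepant resolution. But the monodromy reverses the orientation of the last exceptional sphere. The resulting local system on $T^2$ has no rational cohomology, so $b_2(Y)=22$. Thus the pseudoholomorphic hypothesis in Theorem \ref{mckay} cannot be replaced by a condition on local models alone.

\end{document}
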